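\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\DD{{\mathbb D}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cE{{\mathscr E}}
\def\cA{{\mathscr A}}
\def\fm{{\mathfrak m}}
\def\tX{{\widetilde X}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{Non-spherical Calabi--Yau skeletons via tropicalization}
\author{Claude}
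\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar and Xu asked whether the dual complex of a maximal degeneration of strict Calabi--Yau varieties of dimension $n$ is a sphere, and proved this for $n\leq 3$. We show that the answer is negative for every $n\geq 4$, with general fibers that have only isolated terminal singularities. We also construct dual complexes that are not finite quotients of spheres, and degenerations of smooth varieties with holonomy $\mathrm{SU}(n)$ whose dual complexes are not manifolds. The case of a general fiber that is both smooth and simply connected remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A maximally degenerating family of $n$-dimensional Calabi--Yau varieties determines a polyhedral space of real dimension $n$. It can be described as the dual complex of a minimal model, or as a skeleton inside a space of valuations. In mirror symmetry it is the expected base of the Strominger--Yau--Zaslow fibration, and Kontsevich--Soibelman \cite{KS01} and Gross--Wilson \cite{GW00} predicted that this base is a sphere for simply connected manifolds with holonomy $\mathrm{SU}(n)$. This paper is about the version of that prediction formulated by Koll\'ar and Xu \cite{KX16}, which allows the singularities of the minimal model program.

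We study finite quotients of families whose skeletons can be computed by tropicalization. Multiplying a coordinate by a root of unity does not change its valuation. We can therefore use such multiplications to control the fixed points of a group on the general fiber without changing its action on the skeleton.

\subsection{The question of Koll\'ar and Xu}\label{ss:question}

Following \cite{KX16}, a \emph{CY-degeneration} is a proper morphism $Y\to\DD$ to a disk such that $K_Y\sim_\QQ 0$ and the pair $(Y,Y_0)$ is divisorially log terminal (dlt), where $Y_0$ is the central fiber. In particular, $Y_0$ is reduced, and the general fiber may have log terminal singularities. The \emph{dual complex} $\cD(Y_0)$ has a $k$-simplex for each irreducible component of an intersection of $k+1$ components of $Y_0$. A CY-degeneration of relative dimension $n$ is \emph{maximal} if $\cD(Y_0)$ has dimension $n$. An $n$-dimensional Calabi--Yau variety $X$ is \emph{strict} if it is simply connected and $H^i(X,\cO_X)=0$ for $0<i<n$.

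\begin{ques}[{\cite[Question~7]{KX16}}]\label{ques:KX}
Let $Y\to\DD$ be a maximal CY-degeneration of relative dimension $n$ with strict general fiber. Is $\cD(Y_0)$ PL-homeomorphic to the sphere $S^n$?
\end{ques}

For $n=2$, the positive answer goes back to Kulikov \cite{Kul77}. Koll\'ar and Xu gave a positive answer for $n\leq 3$, and for $n=4$ when $Y_0$ is a simple normal crossing divisor \cite[Proposition~8]{KX16}. In every dimension, $\cD(Y_0)$ is a simply connected rational homology sphere; see \cite{KX16} and the work of Nicaise and Xu \cite{NX16}. Koll\'ar and Xu point out that it is not clear whether $\cD(Y_0)$ is a manifold. They also ask whether the dual complex of a log Calabi--Yau pair is always the quotient of a sphere by a finite orthogonal group \cite[Question~4]{KX16}, and they realize some such quotients by pairs. Progress on that question is surveyed in \cite{Mor26}, and we refer to \cite{Li26} for recent work on the metric side of the subject.

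\subsection{Main results}\label{ss:results}

We answer Question~\ref{ques:KX} in all of the remaining dimensions.

\begin{thm}\label{thm:main}
For every $n\geq 4$, there is a projective maximal CY-degeneration of relative dimension $n$ with strict general fiber whose dual complex is homeomorphic to the $(n-3)$-fold suspension of $\RR\PP^3$. In particular, $H_{n-2}(\cD(Y_0),\ZZ)=\ZZ/2$, and $\cD(Y_0)$ is not a topological manifold. The general fiber has trivial canonical bundle and isolated $\QQ$-factorial terminal singularities. When $n$ is odd, it has exactly one singular point.
\end{thm}

\noindent The same construction gives $p$-torsion in the homology of $\cD(Y_0)$ for every prime $p$, in suitable dimensions (Theorem~\ref{thm:lens}). It also shows that the dual complex can be singular when the general fiber is smooth.

\begin{thm}\label{thm:smooth}
For every odd $n\geq 5$, there is a projective maximal CY-degeneration of relative dimension $n$ whose general fiber is smooth, with holonomy $\mathrm{SU}(n)$ and fundamental group $\ZZ/2$, and whose dual complex is homeomorphic to the $(n-3)$-fold suspension of $\RR\PP^3$.
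\end{thm}

These dual complexes are still orthogonal quotients of spheres. By analogy with log Calabi--Yau pairs, one might try to repair Question~\ref{ques:KX} by allowing such quotients. This fails as well.

\begin{thm}\label{thm:flat}
For every $n\geq 5$, there is a projective maximal CY-degeneration of relative dimension $n$ whose general fiber is strict, with terminal quotient singularities, and whose dual complex is not homeomorphic to the quotient of any PL sphere by a simplicial action of a finite group.
\end{thm}

None of our general fibers is both smooth and simply connected, and we do not settle the predictions of \cite{KS01,GW00} in that case. See Remark~\ref{rem:open}.

The general tools in \S\ref{sec:prelims} and \S\ref{sec:quotients} are variants of known results. The description of dual complexes by valuations comes from \cite{KS06,MN15,NX16,dFKX17}. Skeletons of products and finite quotients were computed by Brown and Mazzon \cite{BM19}, and degenerating quotients of abelian varieties were studied by Goto and Odaka \cite{GO24}. We include proofs because we need singular general fibers and reduced central fibers at the same time. The idea of killing a fundamental group by letting a free action acquire one fixed point is due to Davies \cite{Dav10}, who used it for threefolds.

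The following example is the case $n=4$ of Theorem~\ref{thm:main}.

\begin{ex}\label{ex:four}
Consider the involution
\[
g(x_1,\ldots,x_5)=(x_1^{-1},x_2^{-1},x_3^{-1},x_4^{-1},-x_5)
\]
of $(\PP^1)^5$. Let $f$ be a general $g$-invariant Laurent polynomial with exponents in $\{-1,0,1\}^5$. For small $t\neq 0$, the equation $tf=1$ defines a smooth Calabi--Yau fourfold $\tX_t$ in $(\PP^1)^5$. It contains all $32$ fixed points of $g$. The quotient $\tX_t/g$ is a strict Calabi--Yau fourfold with $32$ singular points of type $\CC^4/\pm 1$.

The valuations in the skeleton of the family $\tX_t$ are monomial in $x_1,\ldots,x_5$. The monomial valuation with weights $w=(w_1,\ldots,w_5)$ takes the value $|w_1|+\cdots+|w_5|$ on $t=1/f$. Hence the skeleton is the $4$-sphere
\[
|w_1|+\cdots+|w_5|=1.
\]
On this sphere, $g$ changes the signs of $w_1,\ldots,w_4$ and fixes $w_5$. The skeleton of the quotient family is therefore the suspension of $\RR\PP^3$. This is a simply connected rational homology sphere, as it must be. However, its second homology group is $\ZZ/2$, and it fails to be a manifold at the two suspension points.
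\end{ex}

\section{Preliminaries}\label{sec:prelims}

\subsection{Valuations and volume forms}\label{ss:val}

We use \cite{KM98} for the terminology of the minimal model program and \cite{JM12} for monomial valuations. We abbreviate ``simple normal crossing'' to snc.

Let $F$ be a function field over $\CC$, and let $\theta$ be a nonzero rational differential form of top degree on $F$. We write $\Val(F)$ for the Hausdorff space of real valuations on $F$ that are trivial on $\CC$, with the topology of pointwise convergence. A valuation is \emph{divisorial} if it has the form $\lambda\ord_E$, where $\lambda>0$ and $E$ is a prime divisor on a normal model of $F$. We set
\[
A_\theta(\lambda\ord_E)=\lambda\,(1+\ord_E\theta).
\]

Let $E=\sum E_i$ be an snc divisor on a smooth model $Z$ of $F$. A stratum of $E$, together with nonnegative weights on the components that contain it, determines a \emph{monomial} valuation. This defines a continuous injection from the cone over the dual complex of $E$ into $\Val(F)$. The divisorial valuations in its image are those on rational rays. We will use the following standard fact.

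\begin{lem}\label{lem:snc}
Suppose that $E$ contains the zeros and poles of $\theta$. If $v$ is a divisorial valuation with a center on $Z$, then
\[
A_\theta(v)\geq\sum_i v(E_i)\,A_\theta(\ord_{E_i}),
\]
with equality if and only if $v$ is monomial with respect to $E$.
\end{lem}

\noindent The difference between the two sides is the log discrepancy of $v$ with respect to the snc pair $(Z,E)$. See \cite[\S3 and \S5]{JM12}.

\subsection{The skeleton}\label{ss:skeleton}

Fix a nonconstant element $t$ of $F$. The following is the skeleton of Kontsevich--Soibelman \cite{KS06} and Musta\c{t}\u{a}--Nicaise \cite{MN15}, expressed in terms of function fields.

\begin{defn}\label{def:skeleton}
The triple $(F,t,\theta)$ is \emph{admissible} if $A_\theta(v)\geq 0$ for all divisorial $v$ with $v(t)>0$, and $A_\theta(v)>0$ for all divisorial $v$ that are trivial on $\CC(t)$. In this case, the \emph{skeleton} $\Sk(F)$ is the closure in $\Val(F)$ of the set of divisorial valuations $v$ with $v(t)=1$ and $A_\theta(v)=0$.
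\end{defn}

\begin{lem}\label{lem:compact}
The skeleton of an admissible triple is compact.
\end{lem}

\begin{proof}
Choose a smooth projective model $Z$ on which $t$ defines a morphism to $\PP^1$, with an snc divisor $E$ containing the fiber $Z_0$ and the zeros and poles of $\theta$. Let $v$ be divisorial with $v(t)=1$. A component $E_i$ containing the center of $v$ either lies in $Z_0$ or dominates $\PP^1$. We have $A_\theta(\ord_{E_i})\geq 0$ in the first case, and $A_\theta(\ord_{E_i})>0$ in the second. By Lemma~\ref{lem:snc}, $A_\theta(v)$ vanishes if and only if $v$ is monomial with respect to the components of $Z_0$ on which $A_\theta$ vanishes. Thus $\Sk(F)$ is a finite union of closed simplices.
\end{proof}

\subsection{Topology of quotients}\label{ss:top}

We need two topological facts. The first is Armstrong's theorem \cite{Arm68}. If a discrete group $\Gamma$ acts properly on a path connected, simply connected, locally compact metric space, then the fundamental group of the quotient is $\Gamma/\Gamma_0$, where $\Gamma_0$ is generated by the elements that have a fixed point. The second is a computation of local homology.

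\begin{lem}\label{lem:nonmanifold}
Let $H$ be a nontrivial finite cyclic group acting orthogonally on $\RR^c$, freely away from the origin, with $c\geq 3$. Then $\RR^k\times(\RR^c/H)$ is not a topological manifold at any point of $\RR^k\times\{0\}$.
\end{lem}

\begin{proof}
The local homology at such a point in degree $k+2$ is $H_1(S^{c-1}/H,\ZZ)\cong H$. The local homology of a manifold is torsion free.
\end{proof}

\section{Skeletons of finite quotients}\label{sec:quotients}

In this section, we show how to pass from a group action on a skeleton to a CY-degeneration whose dual complex is the quotient. We then compute the skeleton of the family of level sets of a Laurent polynomial. For a positive integer $m$, we write $s$ for an $m$th root of $t$, and we set $F_m=F(s)$. All skeletons are normalized by the condition $v(t)=1$.

\subsection{Galois extensions}

The first lemma is a form of the quotient formula in \cite{BM19}.

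\begin{lem}\label{lem:galois}
Let $F'/F$ be a finite Galois extension with group $G$. Then $(F',t,\theta)$ is admissible if and only if $(F,t,\theta)$ is admissible. In this case, restriction of valuations induces a homeomorphism $\Sk(F')/G\to\Sk(F)$.
\end{lem}

\begin{proof}
A valuation on $F'$ is divisorial if and only if its restriction to $F$ is divisorial. If $\ord_{E'}$ restricts to $r\ord_E$, then the Hurwitz formula gives
\begin{equation}\label{eq:hurwitz}
1+\ord_{E'}\theta=r\,(1+\ord_E\theta).
\end{equation}
Hence $A_\theta$ is preserved by restriction, which proves the first assertion. It also follows that restriction maps $\Sk(F')$ continuously onto a dense subset of $\Sk(F)$. The image is closed, by Lemma~\ref{lem:compact}. Since $G$ acts transitively on the extensions of any valuation, the induced map $\Sk(F')/G\to\Sk(F)$ is a continuous bijection from a compact space to a Hausdorff space.
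\end{proof}

\begin{lem}\label{lem:terminal}
Let $G$ be a finite group acting on a $\QQ$-factorial terminal projective variety $\tX$ over a field containing $\CC$. Suppose that, for every $g\neq 1$ in $G$, every prime divisor over $\tX$ whose center is fixed pointwise by $g$ has log discrepancy greater than the order of $g$. Then $G$ acts freely in codimension one, and $\tX/G$ is $\QQ$-factorial and terminal.
\end{lem}

\begin{proof}
A prime divisor on $\tX$ has log discrepancy $1$, so the action is free in codimension one. Finite quotients of $\QQ$-factorial varieties are $\QQ$-factorial \cite[Lemma~5.16]{KM98}. Let $E$ be an exceptional prime divisor over $\tX/G$, and let $E'$ be a divisor over $\tX$ lying above it, with ramification index $r$. By \eqref{eq:hurwitz}, the log discrepancy of $E$ is that of $E'$ divided by $r$. If $r=1$, this is greater than $1$ because $\tX$ is terminal. Otherwise, the inertia group of $E'$ is generated by an element of order $r$ that fixes the center of $E'$ pointwise, and the hypothesis applies.
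\end{proof}

\subsection{Minimal models}

Let $\tX$ be a geometrically integral normal projective variety over $\CC(t)$ whose canonical sheaf is generated by a form $\omega$. We regard its function field $F$ as a function field over $\CC$, and we set $\theta=\omega\wedge dt/t$. Let $G$ be a finite group that acts on $\tX$ over $\CC(t)$ and preserves $\omega$.

\begin{prop}\label{prop:model}
Assume that $(F,t,\theta)$ is admissible, with nonempty skeleton, and that the action of $G$ on $\tX_{\CC(s)}$ satisfies the hypotheses of Lemma~\ref{lem:terminal} for every $m$. Then, for some $m$, there is a projective CY-degeneration $Y\to\DD$ with $K_Y\sim 0$ whose fiber over $s\neq 0$ is $\tX_{t}/G$, where $t=s^m$, and whose dual complex is homeomorphic to $\Sk(F_m)/G$.
\end{prop}

\begin{proof}
Write $X=\tX/G$. By Lemma~\ref{lem:terminal}, $X_{\CC(s)}$ is $\QQ$-factorial and terminal, and $\omega$ generates its canonical sheaf. Below, $C$ denotes a Zariski neighborhood of the origin in the $s$-line, which we shrink as needed.

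\smallskip
\emph{Step 1.} By resolution of singularities and semistable reduction \cite{KKMS73}, we can choose $m$, a normal projective model $\overline X\to C$ of $X_{\CC(s)}$, and a projective birational morphism $Z\to\overline X$ such that $Z$ is smooth and $Z_0$ is a reduced snc divisor. Run a $K_Z$-minimal model program over $\overline X$, with scaling. It terminates with a $\QQ$-factorial model $Z'$, by \cite[Corollary~1.4.2]{BCHM10}. Since $Z_0$ is principal, this is also a minimal model program for $K_Z+Z_0$. Hence $(Z',Z'_0)$ is dlt \cite[Corollary~3.44]{KM98}, and $Z'_0$ is reduced.

The canonical class of $Z'$ is nef over $\overline X$, and $X_{\CC(s)}$ is terminal. By the negativity lemma, the morphism of generic fibers $Z'_{\CC(s)}\to X_{\CC(s)}$ has no exceptional divisors. Its target is $\QQ$-factorial, so it is an isomorphism. In particular, we may assume that the divisor of $\theta$ on $Z'$ is supported in $Z'_0$.

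\smallskip
\emph{Step 2.} Let $E_i$ be the components of $Z'_0$. Set $\alpha_i=A_\theta(\ord_{E_i})$ and $\alpha=\min_i\alpha_i$. Then
\[
K_{Z'}+Z'_0\sim R,\qquad R=\sum_i(\alpha_i-\alpha)E_i .
\]
The divisor $R$ is effective and vertical, and its support contains no whole fiber. For a $\QQ$-factorial dlt pair over a curve whose log canonical class is represented by such a divisor, Birkar's theorem \cite[Theorem~1.8]{Bir12} says that the minimal model program with scaling of an ample divisor terminates and contracts $R$. Let $Y\to C$ be the resulting model. Every contracted curve lies in the transform of $R$, so only the central fiber is modified. The pair $(Y,Y_0)$ is dlt, and the divisor of $\theta$ on $Y$ is $(\alpha-1)Y_0$. Thus $K_Y\sim 0$, and the restriction of $Y$ to a small disk is a CY-degeneration with the stated fibers.

\smallskip
\emph{Step 3.} The function field of $Y$ is $F_m^G$. By Lemma~\ref{lem:galois}, applied to $F_m/F$ and to $F_m/F_m^G$, the triple $(F_m^G,t,\theta)$ is admissible, and its skeleton is the nonempty space $\Sk(F_m)/G$. For a divisorial valuation $v$ with $v(s)>0$, we have
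\[
A_\theta(v)=A_{(Y,Y_0)}(v)+\alpha\,v(s),
\]
where $A_{(Y,Y_0)}$ is the log discrepancy of the pair. The first term on the right is nonnegative and vanishes on the components of $Y_0$. So admissibility gives $\alpha\geq 0$, and nonemptiness of the skeleton gives $\alpha\leq 0$. Therefore $A_\theta(v)=A_{(Y,Y_0)}(v)$.

If this number is zero, then $(Y,Y_0)$ is snc at the generic point of the center of $v$, by the definition of a dlt pair. Lemma~\ref{lem:snc} now shows that $\Sk(F_m^G)$ consists exactly of the valuations that are monomial with respect to $Y_0$ and satisfy $v(t)=1$. This space is homeomorphic to $\cD(Y_0)$.
\end{proof}

\subsection{Tropical computation of the skeleton}

Let $T$ be a complex torus of dimension $n+1$ with character lattice $M$ and dual lattice $N$. Let $\theta$ be the invariant form $d\log x_1\wedge\cdots\wedge d\log x_{n+1}$, and let $f\in\CC[M]$ be a Laurent polynomial with Newton polytope $\Delta$. We take $F=\CC(T)$ and $t=1/f$. The tropicalization map
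\[
\trop:\Val(F_m)\to N_\RR
\]
sends $v$ to the linear function $u\mapsto v(x^u)$.

\begin{prop}\label{prop:trop}
Suppose that $\Delta$ contains the origin in its interior and that its vertices are primitive in $M$. Then, for every $m$, the triple $(F_m,t,\theta)$ is admissible, and $\trop$ maps $\Sk(F_m)$ homeomorphically onto
\[
S_\Delta=\{w\in N_\RR \mid \min_{u\in\Delta}\langle u,w\rangle=-1\}.
\]
\end{prop}

\begin{proof}
We first treat $m=1$. Apply Lemma~\ref{lem:snc} to a smooth projective toric compactification of $T$, on which $\theta$ has simple poles along the boundary and no zeros. We find that $A_\theta$ is nonnegative, and that it vanishes exactly on the divisorial valuations of the form
\[
v_w\Big(\sum_u c_ux^u\Big)=\min_{c_u\neq 0}\langle u,w\rangle,\qquad w\in N_\RR .
\]
We have $v_w(t)=-\min_{u\in\Delta}\langle u,w\rangle$, which is positive for $w\neq 0$. Hence the triple is admissible. Rational points are dense in $S_\Delta$, so $\Sk(F)=\{v_w\mid w\in S_\Delta\}$.

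Now let $m$ be arbitrary. Consider the dense set of points $w$ in $S_\Delta$ for which $u\mapsto\langle u,w\rangle$ is injective on $M$. For such $w$, the value group of $v_w$ is isomorphic to $M$, and $v_w(t)$ corresponds to the negative of a vertex of $\Delta$. This element is primitive, so any extension of $v_w$ to $F_m$ has ramification index $m$. Thus $F_m/F$ is Galois with group $\mu_m$, and $v_w$ extends uniquely.

By Lemma~\ref{lem:galois}, the map $\Sk(F_m)\to\Sk(F)$ is the quotient by $\mu_m$, and in particular it is open. The extensions of the valuations $v_w$ above therefore form a dense subset of $\Sk(F_m)$. They are fixed by $\mu_m$, so $\mu_m$ acts trivially, and $\Sk(F_m)\to\Sk(F)$ is a homeomorphism.
\end{proof}

\begin{rem}\label{rem:linear}
Suppose that $f$ is invariant under an automorphism $g$ of the variety $T$. Then $g$ acts on $F_m$, fixing $s$. It is the composition of a translation with a group automorphism, which we call its \emph{linear part}. Translations multiply characters by constants, so $g$ acts on $S_\Delta$ through its linear part. Radial projection identifies $S_\Delta$ equivariantly with the sphere of rays in $N_\RR$.
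\end{rem}

\section{Suspensions of lens spaces}\label{sec:lens}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:smooth}. Fix a prime $p$ and positive integers $a$ and $b$. We set
\[
c=a(p-1),\qquad e=b(p-1),\qquad n=c+e-1,
\]
and we assume that $c$ is even and at least $4$. The group $G=\ZZ/p$ acts on $\RR^p/\RR(1,\ldots,1)$ by cyclic permutation of the coordinates, freely away from the origin. The sum of $a$ copies of this representation defines a lens space $\Lambda=S^{c-1}/G$.

\begin{thm}\label{thm:lens}
There is a projective maximal CY-degeneration of relative dimension $n$ whose dual complex is homeomorphic to the $e$-fold suspension of $\Lambda$, and whose general fiber is strict, with trivial canonical bundle and isolated $\QQ$-factorial terminal singularities. This dual complex is not a topological manifold, and its integral homology in degree $e+1$ is $\ZZ/p$.

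If $n$ is odd, then the general fiber can be chosen to have exactly one singular point. In that case, the same space is also the dual complex of a projective CY-degeneration whose general fiber is smooth, with holonomy $\mathrm{SU}(n)$ and fundamental group $\ZZ/p$.
\end{thm}

\noindent Theorems~\ref{thm:main} and~\ref{thm:smooth} are the case where $p=2$, $a=4$, and $b=n-3$. We will construct the degenerations as quotients of pencils of anticanonical hypersurfaces. There are three cases, according to whether the hypersurfaces contain all, one, or none of the fixed points of $G$.

\subsection{The group action}\label{ss:action}

Let $P=(\PP^{p-1})^{a+b}$, with dense torus $T$ of dimension $n+1$. Let $\zeta$ be a primitive $p$th root of unity. We let a generator $g$ of $G$ act on each of the first $a$ factors by
\[
[x_0:\cdots:x_{p-1}]\mapsto[x_1:\cdots:x_{p-1}:x_0],
\]
and on each of the last $b$ factors by
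\[
[x_0:\cdots:x_{p-1}]\mapsto[x_0:\zeta x_1:\cdots:\zeta^{p-1}x_{p-1}].
\]
The linear part of $g$ acts on $N_\RR=\RR^c\oplus\RR^e$ by the representation above on the first summand, and trivially on the second. Its determinant is $1$ because $c$ is even, so $g$ preserves $\theta$.

Each of the two transformations of $\PP^{p-1}$ comes from a matrix with eigenvalues $1,\zeta,\ldots,\zeta^{p-1}$. Hence $G$ has $p^{a+b}$ fixed points on $P$ and acts freely elsewhere. On the tangent space at a fixed point, the eigenvalues of $g$ are the nontrivial $p$th roots of unity, each with multiplicity $a+b$. Their product is $(-1)^{n+1}$. The fixed points of $G$ lie in the toric boundary because $b\geq 1$, and they are not fixed by $T$ because $a\geq 1$.

Let $L=\omega_P^{-1}=\cO(p,\ldots,p)$, with its natural $G$-action, and let $V=H^0(P,L)^G$. The section $\sigma=\theta^{-1}$ belongs to $V$ and cuts out the toric boundary. The sections of $L$ are the products $f\sigma$, where $f$ is a Laurent polynomial supported in the anticanonical polytope $\Delta$ of $P$. This polytope is a product of simplices whose vertices are the exponents of the monomials $x_j^p/(x_0\cdots x_{p-1})$, so it satisfies the hypotheses of Proposition~\ref{prop:trop}. The Newton polytope of $f$ is all of $\Delta$ exactly when $f\sigma$ is nonzero at every $T$-fixed point.

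\begin{lem}\label{lem:jets}
Let $Z\subset P$ be a $G$-invariant set of at most $p+1$ points, or the subscheme defined by $\fm_x^3$ for a $G$-fixed point $x$. Then $V\to H^0(Z,L|_Z)^G$ is surjective.
\end{lem}

\begin{proof}
The line bundle $L$ is the $p$th power of a very ample line bundle, and $p\geq 2$. Taking products of $p$ sections of that bundle shows that $H^0(P,L)\to H^0(Z,L|_Z)$ is surjective. Taking $G$-invariants preserves surjectivity.
\end{proof}

In each case below, we choose a subspace $W$ of $V$ containing $\sigma$, and we describe the hypersurface defined by a general element of $W$. By Lemma~\ref{lem:jets}, applied to an orbit, every base point of $V$ is fixed by $G$.

\subsection{Case 1: $n$ is even}\label{ss:case1}

Here $p=2$, and we take $W=V$. At a fixed point $x$, the element $g$ acts by $-1$ on the fiber of $L$ and on $\fm_x/\fm_x^2$. So every section in $V$ vanishes at $x$, and $V$ surjects onto $L\otimes\fm_x/\fm_x^2$ by Lemma~\ref{lem:jets}. A general member is therefore smooth at the fixed points, and it is smooth elsewhere by Bertini's theorem. The group $G$ acts on it with $2^{n+1}$ fixed points.

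Every divisor centered at one of these points has log discrepancy at least $n$, which is greater than $p$.

\subsection{Case 2: $n$ is odd, with one fixed point}\label{ss:case2}

Now $G$ acts trivially on the fiber of $L$ at each fixed point. Choose one fixed point $x$, and let $W$ be the space of sections in $V$ that vanish at $x$. Applying Lemma~\ref{lem:jets} to the union of $x$ and another orbit shows that $x$ is the only base point of $W$.

There are no nonzero invariants in $\fm_x/\fm_x^2$, so the sections in $W$ vanish to order at least $2$ at $x$. By Lemma~\ref{lem:jets}, every invariant quadratic form occurs as the second order term of such a section. Some invariant quadratic form is nondegenerate, because $\zeta^j$ and $\zeta^{-j}$ occur with the same multiplicity in the tangent space. Hence a general member has an ordinary double point at $x$, is smooth elsewhere, and contains no other fixed point.

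Such a hypersurface is regular in codimension $3$, so it is locally factorial by Grothendieck's theorem \cite[XI, Corollaire~3.14]{SGA2}. The blowup of $x$ is a resolution whose exceptional divisor has discrepancy $n-2$. Thus the hypersurface is terminal, and every divisor centered at $x$ has log discrepancy at least $n-1$. This is greater than $p$, since $n\geq 5$ and $n\geq 2p-3$.

\subsection{Case 3: $n$ is odd, with no fixed point}\label{ss:case3}

We take $W=V$. Since $G$ acts trivially on the fibers of $L$ at the fixed points, Lemma~\ref{lem:jets} shows that $V$ has no base points. A general member is smooth, and $G$ acts freely on it.

\subsection{Computation of the dual complex}\label{ss:dual}

In each of the three cases, choose a general element $f\sigma$ of $W$. No $T$-fixed point is a base point of $W$, so $f$ has Newton polytope $\Delta$. Let $\tX\subset P_{\CC(t)}$ be the hypersurface defined by
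\[
(1-tf)\,\sigma=0 .
\]
This pencil lies in $W$ and contains a general element of $W$. Hence its geometric generic member, and its members $\tX_t$ for small $t\neq 0$, are as described in the corresponding case. In particular, the hypotheses of Lemma~\ref{lem:terminal} hold for $\tX_t$, and for $\tX_{\CC(s)}$ for every $m$.

The function field of $\tX$ is $F=\CC(T)$, with $t=1/f$. Its canonical sheaf is generated by the Poincar\'e residue $\omega$ of $\theta/(1-tf)$, which is $G$-invariant. The residue satisfies $\omega\wedge t\,df=\pm\theta$, and $t\,df=-dt/t$ in $F$. Therefore
\[
\omega\wedge dt/t=\pm\theta .
\]
By Propositions~\ref{prop:model} and~\ref{prop:trop} and Remark~\ref{rem:linear}, there is a projective CY-degeneration with general fiber $X_t=\tX_t/G$ and dual complex
\[
\cD(Y_0)\cong S_\Delta/G\cong (S^{c-1}*S^{e-1})/G=\Lambda*S^{e-1},
\]
where $*$ denotes the join. This is the $e$-fold suspension of $\Lambda$, and it has dimension $n$. Its homology in degree $e+1$ is $H_1(\Lambda,\ZZ)=\ZZ/p$. Near a point of $S^{e-1}$ it is homeomorphic to $\RR^{e-1}\times(\RR^c/G)$, so it is not a manifold, by Lemma~\ref{lem:nonmanifold}.

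\subsection{The general fiber}

The exact sequence $0\to\omega_P\to\cO_P\to\cO_{\tX_t}\to 0$ shows that $H^i(\tX_t,\cO)=0$ for $0<i<n$. Taking invariants gives the same vanishing on $X_t$. By Lemma~\ref{lem:terminal}, $X_t$ is $\QQ$-factorial and terminal, and $\omega$ trivializes its canonical sheaf. Its singular points are the images of the fixed points.

The complement of $\tX_t$ in $P$ is smooth and affine, so $\tX_t$ is simply connected by the Lefschetz theorem. In Cases 1 and 2, the group $G$ has a fixed point on $\tX_t$. Thus $X_t$ is simply connected by Armstrong's theorem, and hence strict.

In Case 3, $X_t$ is smooth with fundamental group $G$. Its universal cover $\tX_t$ has no nonzero holomorphic $i$-forms for $0<i<n$, so it has holonomy $\mathrm{SU}(n)$ by the decomposition theorem \cite{Bea83}. The holonomy of $X_t$ contains this group and preserves $\omega$, so it is also $\mathrm{SU}(n)$. This proves Theorem~\ref{thm:lens}. \qed

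\section{Dual complexes that are not quotients of spheres}\label{sec:flat}

In this section, we prove Theorem~\ref{thm:flat}. We replace the hypersurfaces of \S\ref{sec:lens} by a power of an elliptic curve. The group acts by sign changes and half-period translations, as for Hantzsche--Wendt manifolds \cite{MR99}, but we choose the translations so that some elements keep their fixed points.

\subsection{The group action}

Fix $n\geq 5$. Let $E$ be the elliptic curve $y^2=x(x-1)(x-t)$ over $\CC(t)$, and let $\tau$ be the $2$-torsion point $(0,0)$. We index the coordinates of $\FF_2^n$ by $\ZZ/n$, and we let $G\subset\FF_2^n$ be the subgroup of vectors of even weight. For $u$ in $G$, we define an automorphism $g_u$ of $\tX=E^n$ by
\begin{equation}\label{eq:action}
g_u(z)_i=(-1)^{u_i}z_i+(u_{i-1}+u_{i+1})\,\tau .
\end{equation}
This is an action of $G$ because $2\tau=0$. It preserves the exterior product $\omega$ of the forms $dx/y$ on the factors. We say that $u\in G$ is \emph{dense} if no two cyclically consecutive entries of $u$ vanish.

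\begin{lem}\label{lem:dense}
For $u\neq 0$, the automorphism $g_u$ has a geometric fixed point if and only if $u$ is dense. In that case, the codimension of its fixed locus is the weight of $u$, which is at least $4$. The dense vectors generate $G$.
\end{lem}

\begin{proof}
The equation $g_u(z)_i=z_i$ has a finite nonempty set of solutions if $u_i=1$. If $u_i=0$, it holds identically when $u_{i-1}=u_{i+1}$, and has no solution otherwise. For $u\neq 0$, the last possibility occurs exactly at the ends of a run of two or more zeros. This proves the first assertion and the formula for the codimension. The weight of a dense vector is even and at least $n/2>2$, so it is at least $4$.

Let $\delta_i$ be the standard basis vectors of $\FF_2^n$. If $n$ is odd, the vectors with a single zero are dense, and their pairwise sums are the generators $\delta_i+\delta_j$ of $G$. If $n$ is even, then $(1,\ldots,1)$ is dense, and so is every vector whose zeros are exactly two nonadjacent entries. These generate $\delta_i+\delta_j$ for all nonadjacent $i$ and $j$, and hence also
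\[
\delta_i+\delta_{i+1}=(\delta_i+\delta_{i+3})+(\delta_{i+1}+\delta_{i+3}).\qedhere
\]
\end{proof}

\subsection{The general fiber}

Every nontrivial element of $G$ has order $2$, and a divisor centered in its fixed locus has log discrepancy at least $4$. Thus Lemma~\ref{lem:terminal} applies to $\tX_{\CC(s)}$ and to the fibers $\tX_t=E_t^n$. In particular, $X_t=\tX_t/G$ has terminal quotient singularities and trivial canonical bundle.

As a representation of $G$, the space $H^i(\tX_t,\cO)$ is the sum of the characters $u\mapsto(-1)^{\sum_{j\in J}u_j}$, taken over the subsets $J$ of $\ZZ/n$ of size $i$. Such a character is trivial only when $J$ is empty or all of $\ZZ/n$. Hence $H^i(X_t,\cO)=0$ for $0<i<n$.

Write $E_t=\CC/\Omega$. Then $X_t=\CC^n/\Gamma$, where $\Gamma$ is an extension of $G$ by the lattice $\Omega^n$. Let $\Gamma_0\subset\Gamma$ be generated by the elements that have a fixed point. Each dense vector $u$ has a lift $\gamma$ with a fixed point, so $\Gamma_0$ surjects onto $G$, by Lemma~\ref{lem:dense}. If $u_i=1$, then the composition of $\gamma$ with any lattice translation in the $i$th coordinate again has a fixed point. Every index $i$ satisfies $u_i=1$ for some dense $u$, so $\Gamma_0$ contains $\Omega^n$. Therefore $\Gamma_0=\Gamma$, and $X_t$ is simply connected by Armstrong's theorem. We conclude that $X_t$ is strict.

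\subsection{Computation of the dual complex}

Fix $m$, and let $\cE$ be the minimal regular model of $E_{\CC(s)}$ near $s=0$. Its central fiber is a cycle of $2m$ rational curves, and $dx/y$ generates its relative dualizing sheaf. For $m=1$, the section $\tau$ passes through the node of the Weierstrass fiber, so it meets the non-identity component. For general $m$, it therefore meets the component opposite to the identity component. We identify $\cD(\cE_0)$ with $\RR/\ZZ$ in such a way that inversion acts by $w\mapsto -w$ and translation by $\tau$ acts by $w\mapsto w+1/2$.

Let $\cA$ be the $n$-fold fiber power of $\cE$. Near each point of its central fiber, $\cA$ has an \'etale map to a toric variety of the form
\[
\{x_1y_1=\cdots=x_ky_k=s\}\times\mathbb{G}_m^{\,n-k},
\]
where $k$ is the number of coordinates of the point that are nodes of $\cE_0$. The central fiber $\cA_0$ is the preimage of the toric boundary, and $\theta=\omega\wedge dt/t$ generates $\omega_{\cA}(\cA_0)$. We apply Lemma~\ref{lem:snc} on the pullback of a toric resolution. It shows that a divisorial valuation $v$ with $v(s)>0$ satisfies $A_\theta(v)\geq 0$, with equality exactly when $v$ is monomial in these toric charts. Also, $A_\theta$ is positive on divisorial valuations that are trivial on $\CC(t)$, because $\omega$ is regular on the smooth proper variety $\tX$. Hence $(F_m,t,\theta)$ is admissible.

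The normalized monomial valuations centered at the generic point of a stratum with $k$ nodal coordinates form an open cube, with coordinates $v(x_i)/v(s)$ for $1\leq i\leq k$. The strata of $\cA_0$ are the products of the strata of $\cE_0$. Therefore restriction of valuations to the $n$ factors gives a continuous bijection
\[
\Sk(F_m)\to(\RR/\ZZ)^n,
\]
which is a homeomorphism by compactness. This is an instance of the product formula in \cite{BM19}. The group $G$ acts on $(\RR/\ZZ)^n$ by \eqref{eq:action}, with $\tau$ replaced by $1/2$. Proposition~\ref{prop:model} now gives a projective maximal CY-degeneration with general fiber $X_t$ and dual complex homeomorphic to
\[
B=(\RR/\ZZ)^n/G=\RR^n/\Pi,
\]
where $\Pi$ is an extension of $G$ by $\ZZ^n$.

\subsection{The manifold locus}

Let $B^\circ$ be the open set of points at which $B$ is a topological manifold. Note that Lemma~\ref{lem:dense} also holds for the action of $G$ on $(\RR/\ZZ)^n$, with the same proof.

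\begin{lem}\label{lem:locus}
The complement of $B^\circ$ has dimension at most $n-4$, and the fundamental group of $B^\circ$ is the infinite group $\Pi$.
\end{lem}

\begin{proof}
Let $U\subset\RR^n$ be the set of points with trivial stabilizer in $\Pi$. Its complement is a locally finite union of affine subspaces of codimension at least $4$, so $U$ is simply connected. It remains to show that $B^\circ=U/\Pi$.

Clearly $U/\Pi$ is a manifold. Let $w$ be a point outside $U$. In coordinates centered at $w$, its stabilizer is a nontrivial group of sign changes. Choose a nontrivial element $\gamma$ of this group that changes as few signs as possible, say $k\geq 4$ of them. A general point of the fixed locus of $\gamma$ near $w$ has stabilizer $\{1,\gamma\}$. At the image of such a point, $B$ is locally homeomorphic to $\RR^{n-k}\times(\RR^k/\pm 1)$. By Lemma~\ref{lem:nonmanifold}, this image is not in $B^\circ$. Since $B^\circ$ is open, neither is the image of $w$.
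\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose that $B$ is homeomorphic to $S/H$, where $H$ is a finite group acting simplicially on a PL sphere $S$. After subdividing, we may assume that $S\to S/H$ is a simplicial map that is injective on each simplex. In particular, $S$ has dimension $n$. The non-manifold points of $S/H$ form a subcomplex, which has dimension at most $n-4$ by Lemma~\ref{lem:locus}. Its preimage in $S$ is a subcomplex of codimension at least $4$, so the complement $S^\circ$ of this preimage is simply connected. By Armstrong's theorem, the fundamental group of $B^\circ\cong S^\circ/H$ is a quotient of $H$. This contradicts Lemma~\ref{lem:locus}.
\end{proof}

\begin{rem}\label{rem:open}
By a theorem of Lange \cite{Lan16}, the quotient of Euclidean space by a finite orthogonal group is a PL manifold without boundary exactly when the group is generated by elements with fixed loci of codimension two. Our examples avoid such elements. As a result, the smooth locus of each of our general fibers has a nontrivial finite \'etale cover. We do not know the answer to Question~\ref{ques:KX} when the smooth locus of the general fiber is simply connected, and in particular when the general fiber is a simply connected manifold.
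\end{rem}

\end{document}
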